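\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\XNLP}{\ensuremath{\mathsf{XNLP}}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\W}{\ensuremath{\mathsf{W}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hd}{head}
\DeclareMathOperator{\tl}{tail}
\newcommand{\ins}[1]{\mathsf{#1}}

\title{The Jump Number Problem is NP-complete in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jump number of a partial order is the least number of consecutive incomparable pairs in a linear extension. Computing it is the precedence-constrained Hamiltonian path problem in which the order itself determines the costs. Its complexity on two-dimensional orders has been open since the 1980s. We prove that it is \NP-complete on these orders. The same reduction shows that it is \XNLP-complete, and hence $\W[t]$-hard for all $t$, when parameterized by the width, again in dimension two. We also give an $\Oh(hn^{2h})$ algorithm for two-dimensional orders of height~$h$ and prove \NP-completeness for three-dimensional orders of height~2. Together, these results classify the problem as polynomial or \NP-complete for every combination of bounds on dimension, height and width.
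\end{abstract}

\section{Introduction}

Many routing and scheduling tasks ask for a cheapest sequence of objects that respects given precedences. Beisegel, Ratajczak and Scheffler~\cite{BRS} study this task as the Minimum Partially Ordered Hamiltonian Path Problem (MinPOHPP). The input is a graph with edge costs and a partial order $\pi$ on its vertices, and one seeks a cheapest Hamiltonian path that lists the vertices as a linear extension of $\pi$. They examine which restrictions on $\pi$ make the problem easy. Bounding the height does not. Bounding the width does, by an algorithm of Colbourn and Pulleyblank~\cite{CP}, but they show that the problem is $\W[1]$-hard in this parameter. They propose the dimension as the next parameter to study.

When the graph and the costs can be chosen freely, they may carry the hardness on their own: an antichain has dimension two, and it yields the ordinary Hamiltonian path problem. To see what the order contributes, one can let it determine the whole instance. Take the complete graph, and let an edge cost $0$ if its ends are comparable and $1$ otherwise. A consecutive incomparable pair in a linear extension is called a \emph{jump}, and the optimum of this MinPOHPP instance is the \emph{jump number} $s(\pi)$. In scheduling terms, a machine needs a setup whenever the next job does not depend on the previous one.

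\begin{problem}[Jump Number Problem]\leavevmode
\begin{description}
\item[Instance:] A partial order $\pi$ on a finite set and an integer $t$.
\item[Question:] Does $\pi$ have a linear extension with at most $t$ jumps?
\end{description}
\end{problem}

Whether this problem can be solved in polynomial time on two-dimensional orders is a long-standing question, which goes back to the 1980s; see~\cite{SS,Moh,Cer,Koz}. We answer it in this paper.

\subparagraph{Related Work}
Pulleyblank~\cite{Pul} proved that the Jump Number Problem is \NP-complete for orders of height~2; see also Bouchitt\'e and Habib~\cite{BH}. It stays hard for chordal bipartite orders~\cite{Mul} and for interval orders~\cite{Mit}. It is polynomial for $N$-free orders~\cite{Riv}, which include the series-parallel orders, and for orders of bounded width~\cite{CP}. It is fixed-parameter tractable in the number of jumps~\cite{McC}. For exponential-time algorithms, see Kozma~\cite{Koz} and Kozma and Tan~\cite{KT}.

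In dimension two, Steiner and Stewart~\cite{SS} solved the case of height~2. Soto and Telha~\cite{ST} gave a polynomial algorithm for the larger class of orders of height~2 that arise from two-directional orthogonal ray graphs. The result closest to ours is due to Ceroi~\cite{Cer}. He modeled the two-dimensional problem by disjoint rectangles and proved that a weighted generalization is \NP-complete, which left the jump number itself open.

Two other problems on linear extensions are known to be hard in dimension two. Dittmer and Pak~\cite{DP} showed that counting them is $\#\mathsf P$-complete. Amarilli and Paperman~\cite{AP} showed that it is \NP-hard to decide whether given strings can be interleaved into a word of $(ab)^*$. In the terminology of~\cite{BRS}, this is the Alternating Linear Extension Problem on a disjoint union of chains. There the hardness comes from the labels, as the jump number of such an order is trivial to compute. Several scheduling problems are \XNLP-complete in the width of the order~\cite{BGNS,BM}. For the jump number, we are not aware of any earlier hardness result in this parameter, even in unbounded dimension.

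\subparagraph{Our Contribution}
We prove that the Jump Number Problem is \NP-complete on two-dimensional orders, and \XNLP-complete on these orders when parameterized by the width (Theorem~\ref{thm:main}). Thus the algorithm of Colbourn and Pulleyblank cannot be replaced by an \FPT{} algorithm unless $\FPT=\W[t]$ for all~$t$. In contrast to the lower bound in~\cite{BRS}, this holds in dimension two and needs no input besides the order.

The difficulty in such a reduction is that every cover relation has two effects. It imposes a precedence, and it offers a free step. A relation inserted for the first effect may spoil a gadget through the second. We separate the two effects by a local replacement that turns a relation into a diamond. If the elements are arranged in parallel chains and only neighboring chains are joined, the resulting order is two-dimensional. On these chains we simulate a counter machine, storing each number in the position of a jump.

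Our orders have large height, and this is necessary unless $\mathsf P=\NP$. A short argument based on Ceroi's model gives an $\Oh(hn^{2h})$ algorithm for two-dimensional orders of height $h$ (Theorem~\ref{thm:xp}). In dimension three, we show that height~2 is already hard (Theorem~\ref{thm:three}). This gives a complete classification by dimension, height and width (Theorem~\ref{thm:dichotomy}).

\section{Preliminaries}

\subsection{Partial Orders}
All orders are finite and non-empty and are given by their full relation. We write $x\preceq_\pi y$ for $(x,y)\in\pi$, use $\prec_\pi$ for the strict relation, and omit the index when it is clear. The \emph{interval} $[x,y]$ is the set $\{z\mid x\preceq z\preceq y\}$. The \emph{height} and the \emph{width} are the maximum sizes of a chain and of an antichain. A \emph{realizer} of $\pi$ is a family of linear extensions with intersection $\pi$, and the \emph{dimension} is the minimum size of a realizer. Restricting an order to a subset does not increase its dimension. We call an order \emph{$d$-dimensional} if its dimension is at most~$d$.

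\begin{theorem}[Dushnik and Miller~\cite{DM}]\label{thm:dm}
If $\lhd$ is a transitive orientation of the incomparable pairs of $\pi$, then $\pi\cup{\lhd}$ and $\pi\cup{\lhd^{-1}}$ are linear orders and form a realizer of $\pi$.
\end{theorem}

The jumps of a linear extension divide it into chains, which we call its \emph{blocks}. So $s(\pi)+1$ is the minimum number of blocks. If $x\prec y$ lie in the same block, then this block contains $[x,y]$. In particular, $[x,y]$ is then a chain.

An ordering of the vertices of a digraph \emph{respects} an arc $x\to y$ if $x$ comes before $y$. It is \emph{topological} if it respects all arcs.

\subsection{Parameterized Complexity}
A problem with parameter $k$ belongs to \XNLP{} if a nondeterministic algorithm solves it in time $f(k)n^{\Oh(1)}$ and space $f(k)\log n$ simultaneously, for a computable $f$. An \XNLP-hard problem is $\W[t]$-hard for every $t$~\cite{BGNS}. A logarithmic-space reduction that increases the parameter by at most a constant factor transfers both \NP-hardness and \XNLP-hardness. We give such a reduction from the following problem.

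\begin{problem}[Chained Multicolored Clique]\leavevmode
\begin{description}
\item[Instance:] A graph $G$, a partition of $V(G)$ into levels $V_1,\dots,V_r$ with $r\ge2$, and a coloring of $V(G)$ with $k$ colors.
\item[Question:] Can one select a vertex of each color in each level so that, for every $\ell<r$, the $2k$ vertices selected in $V_\ell\cup V_{\ell+1}$ form a clique?
\end{description}
\end{problem}

\begin{theorem}[Bodlaender, Groenland, Nederlof and Swennenhuis~\cite{BGNS}]\label{thm:cmc}
Chained Multicolored Clique is \XNLP-complete with parameter $k$.
\end{theorem}

The problem is also \NP-hard. Indeed, if $r=2$ and $V_2$ consists of one universal vertex of each color, it is the Multicolored Clique Problem on $G[V_1]$.

\section{Partial Orders of Dimension Two}

We first show that jump numbers in dimension two can express an ordering problem on layered digraphs. We then introduce a hard problem on counters and encode it by such digraphs.

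\subsection{Layered Digraphs}

A \emph{layered digraph} is an acyclic digraph $D$ with the following structure. Its vertices are partitioned into sequences $L_1,\dots,L_k$, called \emph{lines}, some of which may be empty. Each line is divided into non-empty sets of consecutive vertices, called \emph{cells}. There is a \emph{line arc} from each vertex to the next vertex of its line, also across the boundary between two cells. Every other arc is a \emph{cross arc} and joins two neighboring lines $L_i$ and $L_{i+1}$, in either direction.

Let $\tau$ be an ordering of $V(D)$ that respects the line arcs. A \emph{cut} is a pair of consecutive vertices of a cell that are not consecutive in $\tau$. The cuts divide the cells into \emph{pieces}, so the number of pieces is the number of cells plus the number of cuts. Let $p(D)$ be the minimum number of pieces in a topological ordering of $D$. Note that a cross arc imposes a precedence but never saves a piece.

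We turn $D$ into a partial order as follows (see Figure~\ref{fig}, left).
\begin{enumerate}[(C1)]
\item On its line, replace every vertex $x$ by three consecutive vertices $x^-,x,x^+$. We call $x$ an \emph{original} vertex. Insert a new vertex, a \emph{separator}, between any two consecutive cells of a line. Join consecutive vertices of the enlarged lines by line arcs.
\item Replace every cross arc $x\to y$ by the two cross arcs $x\to y^-$ and $x^+\to y$. Call the resulting digraph $D'$.
\item Replace every separator by two non-adjacent copies with the same in- and out-neighbor. Call the resulting digraph $D''$.
\end{enumerate}

Any topological ordering of $D$ can be \emph{expanded} to one of $D''$. Replace each $x$ by $x^-,x,x^+$. For a separator between $x^+$ and $y^-$, put one copy directly after $x^+$ and the other directly before~$y^-$. Hence $D'$ and $D''$ are acyclic. Let $\pi_D$ be the reachability order of $D''$.

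\begin{lemma}\label{lem:dim}
If $D$ has $k$ lines, then $\pi_D$ is two-dimensional and has width at most $2k$. The order and a realizer of size two can be computed from $D$ in logarithmic space.
\end{lemma}

\begin{proof}
Consider first the reachability order of $D'$, in which every line is a chain. For incomparable $x$ and $y$, write $x\lhd y$ if the line of $x$ has the smaller index. Let $x\lhd y\lhd z$ and suppose that $x\prec z$. A directed path from $x$ to $z$ meets the line of $y$ in some vertex $y'$. If $y'\preceq y$, then $x\preceq y$, and if $y\preceq y'$, then $y\preceq z$. Both are impossible. The same argument excludes $z\prec x$. Thus $\lhd$ is transitive, and Theorem~\ref{thm:dm} gives a realizer of size two. In its two linear orders, replace each separator by its two copies, in opposite orders. This is a realizer of $\pi_D$. An antichain of $\pi_D$ has at most two elements on each line.

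For the space bound, it suffices to decide reachability in $D'$. As $D'$ is acyclic, a path that returns to a line can be rerouted along that line. So we only need paths that pass through the lines monotonically. To test whether $x$ reaches $y$, we go from the line of $x$ to the line of $y$ and store only the first vertex of the current line that such a path can reach.
\end{proof}

\begin{lemma}\label{lem:pieces}
Every layered digraph $D$ satisfies $s(\pi_D)=p(D)-1$.
\end{lemma}

\begin{proof}
When a topological ordering of $D$ is expanded, each piece becomes a chain of consecutive elements, including the copies of separators placed at its ends. Hence $s(\pi_D)+1\le p(D)$.

Conversely, let $\sigma$ be a linear extension of $\pi_D$. Its restriction $\tau$ to the original vertices is a topological ordering of $D$. We show that the original vertices in a block of $\sigma$ all belong to one cell. Then $\tau$ has at most as many pieces as $\sigma$ has blocks, and the lemma follows.

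Suppose not. Then some block contains original vertices $x\prec y$ from different cells with no original vertex between them. So $[x,y]$ is a chain whose only original vertices are $x$ and $y$. If $x$ and $y$ lie on the same line, then $[x,y]$ contains both copies of a separator. These are incomparable, a contradiction.

Otherwise, take a directed path from $x$ to $y$ in $D''$. It stays in $[x,y]$ and uses a cross arc. Every cross arc of $D''$ has an original end, so this arc has the form $x\to w^-$ or $w^+\to y$. The only out-neighbor of $w^-$ is $w$, so $w=y$ in the first case. The only in-neighbor of $w^+$ is $w$, so $w=x$ in the second case. Either way, $x\to y$ is a cross arc of $D$. Therefore both $x^+$ and $y^-$ lie in $[x,y]$, and they are comparable. A directed path between them changes lines and thus contains an original vertex. This vertex lies strictly between $x$ and $y$, a contradiction.
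\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9,
 dot/.style={circle,draw,inner sep=1.6pt},
 cell/.style={draw,rounded corners,fill=white,minimum height=6mm,font=\small}]
\node[dot,label=left:$x^-$] (xm) at (0,0) {};
\node[dot,fill,label=left:$x$] (x) at (0,0.7) {};
\node[dot,label=left:$x^+$] (xp) at (0,1.4) {};
\node[dot,label=right:$y^-$] (ym) at (1.2,1.3) {};
\node[dot,fill,label=right:$y$] (y) at (1.2,2) {};
\node[dot,label=right:$y^+$] (yp) at (1.2,2.7) {};
\foreach \s/\t in {xm/x,x/xp,ym/y,y/yp,x/ym,xp/y} {\draw[->] (\s)--(\t);}
\begin{scope}[xshift=4.2cm,xscale=1.9]
\foreach \p/\n in {0/4i-2,1/4i-1,2/4i,3/4i+1,4/4i+2,5/4i+3}
 {\draw[gray!50] (\p,-0.5)--(\p,3.1); \node at (\p,-0.8) {\small$L_{\n}$};}
\node[cell] (u) at (1,0) {$u^i$};
\node[cell] (v) at (0,1.3) {$v^i$};
\node[cell] (w) at (1,2.6) {$w^i$};
\node[cell] (z) at (2,1.3) {$z^i$};
\node[cell] (U) at (4,0) {$u^{i+1}$};
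\node[cell] (V) at (5,1.3) {$v^{i+1}$};
\node[cell] (X) at (4,2.6) {$w^{i+1}$};
\node[cell] (Z) at (3,1.3) {$z^{i+1}$};
\foreach \s/\t in {u/v,v/w,z/w,U/V,V/X,Z/X} {\draw[->,thick] (\s)--(\t);}
\draw[->,thick,dashed] (u)--node[below right]{\small$+1$}(z);
\draw[->,thick,dashed] (U)--node[below left]{\small$+1$}(Z);
\draw[<->,dotted,thick] (z)--(Z);
\end{scope}
\end{tikzpicture}
\caption{Left: the replacement of a cross arc $x\to y$. Right: the gadget for $\ins{share}(i)$ from Section~\ref{sec:sim}. Solid arrows are links with the identity map, and dashed arrows are ladders. The arcs between the two switches (dotted) force at least one of the two ladders to act as a link.}\label{fig}
\end{figure}

\subsection{Counter Programs}

A \emph{counter program} acts on counters $1,\dots,m$, which start with the value $0$. It is a sequence of instructions of two types.
\begin{itemize}
\item $\ins{share}(i)$, where $i<m$, adds $1$ either to counter $i$ or to counter $i+1$.
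\item $\ins{test}(i,A)$ requires the value of counter $i$ to lie in the set $A$.
\end{itemize}
We denote the number of $\ins{share}$ instructions by $T$. The sets $A\subseteq\{0,\dots,T\}$ are listed explicitly. A \emph{run} chooses one of the two counters for each $\ins{share}$ instruction.

\begin{problem}[Counter Problem]\leavevmode
\begin{description}
\item[Instance:] A counter program and non-negative integers $\beta_1,\dots,\beta_m$ with $\sum_i\beta_i=T$.
\item[Question:] Is there an \emph{accepting} run, that is, one that passes all tests and ends with the value $\beta_i$ in counter $i$ for every $i$?
\end{description}
\end{problem}

The use of non-decreasing counters as a source of \XNLP-hardness comes from~\cite{BGNS}. We need the variant above because only neighboring lines of a layered digraph can interact.

\begin{lemma}\label{lem:counter}
Chained Multicolored Clique with $k$ colors reduces in logarithmic space to the Counter Problem with $4k$ counters.
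\end{lemma}

\begin{proof}
Let $V(G)=\{1,\dots,q\}$ and $M=2q+1$. We may assume that every level contains every color, so $k,r\le q$. Every integer has a unique representation $Mc+t$ with integers $c,t$ and $|t|\le q$.

The \emph{balance} $b_i$ of counter $i$ is its value minus half the number of instructions $\ins{share}(i-1)$ and $\ins{share}(i)$ executed so far. The subtracted term does not depend on the run, so we can state tests in terms of balances. Let $\ins{transfer}(i,Q)$ consist of $2Q$ copies of $\ins{share}(i)$. It moves an arbitrary integer amount $t$ with $|t|\le Q$ from $b_i$ to $b_{i+1}$. All $\ins{share}$ instructions will be part of transfers. We choose $\beta_i$ as the final value that corresponds to $b_i=0$. These numbers are non-negative integers with sum $T$.

We store $2k$ variables. Variable $j$ \emph{holds} $x\in\{0,\dots,q\}$ if $b_{2j-1}=Mx$ and $b_{2j}=-Mx$. Initially all variables hold $0$. We use three subroutines.

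\emph{Guessing.} For $U\subseteq\{0,\dots,q\}$, the subroutine $\ins{guess}(j,U)$ executes $\ins{transfer}(2j-1,Mq)$ and tests that $b_{2j-1}\in\{Mx\mid x\in U\}$. It replaces the content of variable $j$ by an arbitrary element of $U$.

\emph{Sending.} For counters $g<h$, the subroutine $\ins{send}(g,h)$ executes $\ins{transfer}(i,q)$ for $i=g,\dots,h-1$. It then tests that $M$ divides $b_i$ for all $i$ with $g<i<h$. Suppose that these balances were multiples of $M$ before. The amounts of two consecutive transfers differ by at most $2q<M$, so the tests succeed if and only if all amounts are equal. Thus the subroutine moves an arbitrary amount $t$ with $|t|\le q$ from $b_g$ to $b_h$ and changes no other balance.

\emph{Checking.} Suppose that every variable holds a vertex, and that variables $j<j'$ hold $x$ and $y$. Put $g=2j$ and $h=2j'-1$. The subroutine $\ins{check}(j,j')$ has three steps.
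\begin{enumerate}
\item Execute $\ins{send}(g,h)$ and test that $b_g\in\{-Mx'-x'\mid x'\in V(G)\}$.
\item Test that $b_h\in\{My'+x'\mid x',y'\text{ are adjacent in }G\}$.
\item Execute $\ins{send}(g,h)$ and test that $M$ divides $b_g$.
\end{enumerate}
If the first step sends the amount $t$, then $b_g=-Mx-t$ and $b_h=My+t$. By uniqueness of the representation, the first test succeeds exactly if $t=x$, and then the second succeeds exactly if $xy\in E(G)$. The third test succeeds exactly if the amount $-x$ is sent. So the subroutine can be passed if and only if $xy\in E(G)$, and passing it restores all balances.

The program treats the levels $\ell=1,\dots,r$ in turn. It guesses a vertex of each color in $V_\ell$, using variables $1,\dots,k$ if $\ell$ is odd and variables $k+1,\dots,2k$ if $\ell$ is even. If $\ell\ge2$, it then executes $\ins{check}(j,j')$ for all $j<j'$. After the last level, it executes $\ins{guess}(j,\{0\})$ for all $j$. An accepting run exists if and only if the required vertices can be selected in $G$. The program has polynomial length and can be written with a constant number of polynomially bounded indices.
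\end{proof}

\subsection{NP-completeness and XNLP-completeness}\label{sec:sim}

Fix an instance of the Counter Problem with $m$ counters and let $N=T+2$. We construct a layered digraph $D$ with $4m$ lines.

A \emph{register} is a sequence $u=(u_N,u_{N-1},\dots,u_0)$ of consecutive vertices of a cell. Note that the indices decrease along the line. Suppose that an ordering has exactly one cut inside $u$, between $u_{p+1}$ and $u_p$. We then write
\[
\val(u)=p,\qquad \hd(u)=(u_N,\dots,u_{p+1}),\qquad \tl(u)=(u_p,\dots,u_0).
\]
Let $u$ and $w$ be registers on neighboring lines, and let $\varphi$ be a non-decreasing map from $\{0,\dots,N-1\}$ to itself. The \emph{ladder} from $u$ to $w$ with map $\varphi$ consists of the arcs
\[
u_N\to w_N\qquad\text{and}\qquad u_p\to w_{\varphi(p)}\quad(0\le p<N).
\]
A \emph{link} is a ladder together with the \emph{return arc} $w_N\to u_0$.

\begin{lemma}\label{lem:link}
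Let $\tau$ be an ordering that respects the line arcs, and consider a link from $u$ to $w$ with map $\varphi$.
\begin{enumerate}[(i)]
\item If $\tau$ respects the link, then both $u$ and $w$ contain a cut.
\item Suppose that $u$ and $w$ contain exactly one cut each. Then $\tau$ respects the link if and only if $\hd(u),\hd(w),\tl(u),\tl(w)$ occur in this order and $\val(w)\ge\varphi(\val(u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau$ respects the link, then $u_N,w_N,u_0,w_0$ occur in this order. This proves (i). It also gives the order claimed in (ii), because each head and each tail is consecutive in $\tau$. For $p=\val(u)$, the vertex $w_{\varphi(p)}$ follows $u_p\in\tl(u)$. So it lies in $\tl(w)$, which means $\val(w)\ge\varphi(p)$.

Conversely, the stated order respects the return arc and all arcs of the ladder that start in $\hd(u)$. Any other arc of the link starts in some $u_p$ with $p\le\val(u)$. It ends in $\tl(w)$, since $\varphi(p)\le\varphi(\val(u))\le\val(w)$.
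\end{proof}

The lines $L_{4i-2}$ and $L_{4i-1}$ are the two \emph{lines of counter $i$}. We build $D$ by going through the program and appending cells to the ends of lines. At any time, each counter has one \emph{current register}, which is the last cell on one of its two lines. Unless stated otherwise, a new register forms a cell by itself.

\begin{enumerate}[(G1)]
\item \emph{Start.} For each counter $i$, put a register on $L_{4i-2}$ and make it current.

\item \emph{Steps and tests.} A \emph{step} of counter $i$ with map $\varphi$ does the following. If $u$ is the current register, it appends a register $w$ to the other line of the counter, adds a link from $u$ to $w$ with map $\varphi$, and makes $w$ current. For $\ins{test}(i,A)$, make a step with the map
\[
\varphi_A(p)=\min\{a\in A\cup\{N-1\}\mid a\ge p\}.
\]

\item \emph{Shares.} For $\ins{share}(i)$, first make steps with the identity map, where necessary, so that the current registers $u^i$ and $u^{i+1}$ of the two counters lie on $L_{4i-1}$ and $L_{4i+2}$. Then add the following for each $j\in\{i,i+1\}$, where $\bar\jmath$ denotes the other index (see Figure~\ref{fig}, right).
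\begin{itemize}
\item Two further steps of counter $j$ with the identity map, from $u^j$ to a register $v^j$ and from $v^j$ to a register $w^j$. The register $w^j$ follows $u^j$ on its line and becomes current.
\item A cell $(a^j,d^j,z^j_N,\dots,z^j_0)$, called a \emph{switch}, in which $z^j$ is a register. It is appended to $L_{4i}$ if $j=i$, and to $L_{4i+1}$ if $j=i+1$.
\item A link from $z^j$ to $w^j$ with the identity map.
\item A ladder from $u^j$ to $z^j$ with the map $\psi(p)=\min\{p+1,N-1\}$, and the arc $d^j\to u^j_0$ in place of a return arc.
\item The arcs $a^j\to d^{\bar\jmath}$ and $d^j\to z^{\bar\jmath}_N$.
\end{itemize}

\item \emph{End.} For each counter $i$ with last current register $u$, append a cell with a single vertex $f^i$ to the other line of the counter. Add the arcs $u_{\beta_i+1}\to f^i$ and $f^i\to u_0$.
\end{enumerate}

All cross arcs join neighboring lines. Let
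\[
B=(\text{number of cells})+(\text{number of registers})+(\text{number of switches}),
\]
where the registers inside switches are counted as well. Both $D$ and $B$ can be computed in logarithmic space. In particular, the line of a current register can be recomputed by scanning the program.

\begin{lemma}\label{lem:complete}
The digraph $D$ is acyclic. If there is an accepting run, then $p(D)\le B$.
\end{lemma}

\begin{proof}
Fix any run, accepting or not. We assign values to the registers, which fixes their heads and tails, and we list the vertices gadget by gadget. After each gadget, all vertices constructed so far will have been listed, except for the tails of the current registers.

Give the registers of (G1) the value $0$ and list their heads. For a test or a preparatory step from $u$ to $w$ with map $\varphi$, set $\val(w)=\varphi(\val(u))$ and list $\hd(w),\tl(u)$.

Now consider the main part of (G3). Let $j$ be the counter chosen by the run and let $\ell=\bar\jmath$. Set
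\begin{align*}
\val(v^j)&=\val(u^j), & \val(z^j)=\val(w^j)&=\psi(\val(u^j)),\\
\val(v^\ell)=\val(w^\ell)&=\val(u^\ell), & \val(z^\ell)&=0.
\end{align*}
List the following three rows one after the other. The bars separate pieces.
\begin{gather*}
a^j\mid a^\ell,\ d^\ell\mid{}\\
\hd(v^j)\mid d^j,\ \hd(z^j)\mid\tl(u^j)\mid\hd(w^j)\mid\tl(v^j)\mid\tl(z^j)\mid{}\\
\hd(v^\ell)\mid\tl(u^\ell)\mid\hd(z^\ell)\mid\hd(w^\ell)\mid\tl(v^\ell)\mid\tl(z^\ell).
\end{gather*}
Finally, for each counter $i$ with last register $u$, list $f^i,\tl(u)$.

Every cell is completed before the next cell of its line is started, so the line arcs are respected. All links are respected by Lemma~\ref{lem:link}(ii). By the same lemma, so is the ladder from $u^j$ to $z^j$. The ladder from $u^\ell$ to $z^\ell$ is respected because all of $u^\ell$ precedes all of $z^\ell$. The arcs $d^j\to u^j_0$ and $d^\ell\to u^\ell_0$ and the four arcs between the switches point forward in the displayed list.

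Hence only the arcs $u_{\beta_i+1}\to f^i$ can be violated. Moving each $f^i$ directly in front of the corresponding $u_0$ repairs them and violates no other arc. So $D$ is acyclic.

If the run is accepting, then the values of the current registers after each instruction are the values of the counters. The last register $u$ of counter $i$ has value $\beta_i$, so $u_{\beta_i+1}\in\hd(u)$ and no repair is needed. The list has one cut in each register, one further cut in each switch, and no other cuts. Thus it has $B$ pieces.
\end{proof}

\begin{lemma}\label{lem:sound}
If $p(D)\le B$, then there is an accepting run.
\end{lemma}

\begin{proof}
Let $\tau$ be a topological ordering with at most $B$ pieces. Every register contains a cut, by Lemma~\ref{lem:link}(i) or by (G4). Every switch also has a cut between $a^j$ and $z^j_N$, because of the path $a^j\to d^{\bar\jmath}\to z^j_N$. These cuts already produce $B$ pieces. So every register contains exactly one cut and has a value, and in every switch exactly one of the pairs $(a^j,d^j)$ and $(d^j,z^j_N)$ is a cut.

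Every map used in a step satisfies $\varphi(p)\ge p$. By Lemma~\ref{lem:link}(ii), the values of the successive current registers of counter $i$ do not decrease. By (G4), the cut of the last one lies between its vertices with indices $\beta_i+1$ and $0$. So all these values are at most $\beta_i\le N-2$.

Consider the gadget of $\ins{share}(i)$. Suppose that neither $(a^i,d^i)$ nor $(a^{i+1},d^{i+1})$ is a cut. Then both pairs are consecutive in $\tau$, and the arcs $a^i\to d^{i+1}$ and $a^{i+1}\to d^i$ force each pair to precede the other. This is impossible. So $(a^j,d^j)$ is a cut for some $j\in\{i,i+1\}$, and therefore $z^j_N$ directly follows $d^j$ in $\tau$. Since $d^j$ precedes $u^j_0$, so does $z^j_N$. Thus $\tau$ respects the missing return arc of the ladder from $u^j$ to $z^j$. Applying Lemma~\ref{lem:link}(ii) twice gives
\[
\val(w^j)\ge\val(z^j)\ge\psi(\val(u^j))=\val(u^j)+1.
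\]

Now follow the vector of the values of the $m$ current registers through the program. Its entries are non-negative and never decrease. Each of the $T$ instructions $\ins{share}(i)$ increases entry $i$ or entry $i+1$. At the end, entry $i$ is at most $\beta_i$, and $\sum_i\beta_i=T$. Consequently, the vector starts at zero and ends at $(\beta_1,\dots,\beta_m)$, each $\ins{share}$ increases exactly one entry by exactly one, and no test changes an entry. If entry $i$ equals $p$ at $\ins{test}(i,A)$, then Lemma~\ref{lem:link}(ii) gives $p\ge\varphi_A(p)\ge p$. As $p\le N-2$, this implies $p\in A$. So the vectors describe an accepting run.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
The Jump Number Problem is \NP-complete on two-dimensional orders. Parameterized by the width, it is \XNLP-complete on these orders, and hence $\W[t]$-hard for every~$t$. Both statements hold even if a realizer of size two is part of the input.
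\end{theorem}

\begin{proof}
Take an instance of Chained Multicolored Clique with $k$ colors. Lemma~\ref{lem:counter} gives an equivalent instance of the Counter Problem with $4k$ counters. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, this is a yes-instance if and only if $p(D)\le B$, where $D$ is a layered digraph with $16k$ lines. By Lemma~\ref{lem:pieces}, this is equivalent to $s(\pi_D)\le B-1$. By Lemma~\ref{lem:dim}, the order $\pi_D$ is two-dimensional and has width at most $32k$. All three constructions take logarithmic space. Both hardness claims now follow from Theorem~\ref{thm:cmc} and the remark after it.

Membership in \NP{} is clear. For membership in \XNLP, guess a linear extension element by element. Store the last element, the number of jumps so far, and the maximal elements of the current prefix. The latter form an antichain, and an element belongs to the prefix if and only if it is below or equal to one of them. So each guess can be verified in polynomial time and $\Oh(w\log n)$ space, where $w$ is the width.
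\end{proof}

\section{Partial Orders of Bounded Height}

The orders constructed above have long chains. We show that bounding the height makes the problem tractable in dimension two, but not in dimension three.

\subsection{XP Algorithm in Dimension Two}

Let $\pi$ be a two-dimensional order on $n$ elements with height $h\ge2$. A realizer $(\sigma_1,\sigma_2)$ can be found in $\Oh(n^3)$ time by transitive orientation~\cite{Gol}. We identify each element with the point of $\{1,\dots,n\}^2$ given by its positions in $\sigma_1$ and $\sigma_2$. Then $\pi$ is the coordinatewise order $\le$ on these points.

If $a\prec b$ and $[a,b]$ is a chain, we call the closed axis-parallel rectangle with lower left corner $a$ and upper right corner $b$ a \emph{box}. The elements in this box are those of $[a,b]$, and its \emph{weight} is $|[a,b]|-1$. The next two lemmas are known. We include their short proofs.

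\begin{lemma}[cf.\ Guibas and Yao~\cite{GY}]\label{lem:gy}
Pairwise disjoint closed axis-parallel rectangles, possibly degenerate, can be numbered $R_1,\dots,R_m$ so that for $i<j$ there are no points $p\in R_j$ and $p'\in R_i$ with $p\le p'$.
\end{lemma}

\begin{proof}
For distinct rectangles, write $R\to R'$ if the lower left corner of $R$ is coordinatewise at most the upper right corner of $R'$. We must show that this relation is acyclic. A cycle of length two would consist of intersecting rectangles. On a shortest cycle, let $R$ be a rectangle whose right side is leftmost, and let $P\to R\to S$ be part of the cycle. Then $P\not\to S$, although $\operatorname{left}(P)\le\operatorname{right}(R)\le\operatorname{right}(S)$. Hence $\operatorname{bottom}(P)>\operatorname{top}(S)\ge\operatorname{bottom}(R)$. Together with $\operatorname{right}(R)\le\operatorname{right}(P)$, this gives $R\to P$, a cycle of length two.
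\end{proof}

\begin{lemma}[cf.\ Ceroi~\cite{Cer}]\label{lem:ceroi}
If $\mu$ is the maximum total weight of a family of pairwise disjoint boxes, then $s(\pi)=n-1-\mu$.
\end{lemma}

\begin{proof}
In a linear extension with $t$ jumps, the blocks with at least two elements define boxes of total weight $n-1-t$. If the boxes of two blocks $[a,b]$ and $[a',b']$ intersected, we would have $a\prec b'$ and $a'\prec b$, and neither block could come first.

Conversely, take disjoint boxes of total weight $\mu$ and add each uncovered element as a one-point rectangle. Order the rectangles by Lemma~\ref{lem:gy} and list the elements of each in increasing order. This is a linear extension with at least $\mu$ consecutive comparable pairs.
\end{proof}

We sweep the plane from the upper left to the lower right, that is, across the direction of the order. The \emph{quadrant} with apex $(c_1,c_2)$ is the set $\{(x,y)\mid x\le c_1,\ y\ge c_2\}$. For a box $R$, let $Q(R)\supseteq R$ be the quadrant whose apex is the lower right corner of $R$.

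\begin{lemma}\label{lem:stairs}
For every family $\mathcal F$ of pairwise disjoint boxes, the set $\bigcup_{R\in\mathcal F}Q(R)$ is the union of at most $h-1$ of these quadrants.
\end{lemma}

\begin{proof}
Assume that $\mathcal F\neq\emptyset$, and let $R_1,\dots,R_t$ be a minimal subfamily whose quadrants have the same union. None of these quadrants contains another, so we may assume that their apexes $c_1,\dots,c_t$ increase strictly in both coordinates. Let $a_i$ and $b_i$ be the lower left and upper right corners of $R_i$.

Since $R_i$ and $R_{i+1}$ are disjoint, $R_i$ lies entirely to the left of $R_{i+1}$ or entirely below it. Put $p_i=a_{i+1}$ in the first case and $p_i=b_i$ otherwise. With $p_0=a_1$ and $p_t=b_t$, we obtain
\[
p_0\le c_1\le p_1\le c_2\le\dots\le c_t\le p_t.
\]
No $c_i$ is an element of the order, because it differs from $b_i$ and has the same first coordinate. So $p_0,\dots,p_t$ are distinct and form a chain. This gives $t+1\le h$.
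\end{proof}

\begin{theorem}\label{thm:xp}
The jump number of a two-dimensional order with $n$ elements and height $h\ge2$ can be computed in $\Oh(hn^{2h})$ time.
\end{theorem}

\begin{proof}
A \emph{state} is a union of at most $h-1$ quadrants with apexes in $\{1,\dots,n\}^2$. This includes the empty set. For a state $Z$ and a box $R$ with $R\cap Z=\emptyset$, add an arc from $Z$ to $Z\cup Q(R)$ if the latter is a state, and give it the weight of $R$. States grow strictly along arcs, so this digraph is acyclic.

The boxes along a path are pairwise disjoint, since $R\subseteq Q(R)$. Conversely, take any family of disjoint boxes. Applying Lemma~\ref{lem:gy} after a reflection of the second coordinate, we can number them so that $R_j\cap Q(R_i)=\emptyset$ for $i<j$. By Lemma~\ref{lem:stairs}, each set $Q(R_1)\cup\dots\cup Q(R_j)$ is a state. So the family defines a path that starts in $\emptyset$. Hence $\mu$ is the maximum weight of such a path, and Lemma~\ref{lem:ceroi} yields $s(\pi)$.

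There are $\Oh(n^{2h-2})$ states and $\Oh(n^2)$ boxes, and the boxes can be listed in $\Oh(n^3)$ time. We store a state as the sorted list of the apexes of its maximal quadrants. Then each pair of a state and a box is processed in $\Oh(h)$ time. A longest path in an acyclic digraph is found in linear time.
\end{proof}

\subsection{NP-completeness in Dimension Three}

The \emph{incidence order} $\pi_H$ of a hypergraph $H=(V,\E)$ has ground set $V\cup\E$, and its strict relations are $v\prec e$ for $v\in e\in\E$. Its height is at most~2. Borrowing a term from coding theory, we call a non-empty set $U\subseteq V$ a \emph{stopping set} if no hyperedge contains exactly one vertex of $U$. Let $\gamma(H)$ be the minimum size of a vertex set that meets every stopping set. The following lemma is a form of the classical connection between jumps and matchings without alternating cycles~\cite{CC}.

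\begin{lemma}\label{lem:stop}
Every hypergraph $H=(V,\E)$ satisfies $s(\pi_H)=|\E|-1+\gamma(H)$.
\end{lemma}

\begin{proof}
Given a linear extension, let $S$ be the set of vertices that are not directly followed by a hyperedge containing them. The extension has $|V|-|S|$ consecutive comparable pairs, and so it has $|\E|-1+|S|$ jumps. Let $v$ be the first vertex of a stopping set $U$ in this extension. A hyperedge that contains $v$ and directly follows it would meet $U$ only in $v$. Hence $v\in S$, and so $|S|\ge\gamma(H)$.

Conversely, let $S$ meet every stopping set, and list $S$ first. As long as the set $U$ of unlisted vertices is non-empty, it is not a stopping set. So some hyperedge $e$ meets $U$ in a single vertex $v$, and we append $v,e$. At the end we append the remaining hyperedges. This linear extension has at most $|\E|-1+|S|$ jumps.
\end{proof}

To control the dimension, we use an extension of Schnyder's theorem on planar graphs~\cite{Sch}.

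\begin{theorem}[Brightwell and Trotter~\cite{BT}]\label{thm:bt}
Order the vertices, edges and faces of a 3-connected plane graph by inclusion. After the removal of any one face, this order has dimension at most three.
\end{theorem}

\begin{theorem}\label{thm:three}
The Jump Number Problem is \NP-complete on three-dimensional orders of height~2.
\end{theorem}

\begin{proof}
We reduce from Vertex Cover on cubic planar graphs, which is \NP-hard~\cite{Mohar}. A \emph{gate} with inputs $a,b$ and output $c$ has four private vertices $a',a'',b',b''$ and the hyperedges
\[
\{a,b,c\},\quad\{a,a',a''\},\quad\{b,b',b''\},\quad\{a',c\},\quad\{a'',c\},\quad\{b',c\},\quad\{b'',c\}.
\]
Suppose that a set $U$ meets none of these in exactly one vertex. If $c\in U$, then $U$ contains all private vertices and at least one input. If $c\notin U$, then $U$ contains no private vertex and therefore no input. Conversely, a set of either kind meets none of the hyperedges in exactly one vertex. So the gate computes the disjunction of its inputs.

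Let $G$ be a cubic plane graph. The hypergraph $H$ has a vertex $x_e$ for every edge $e$ of $G$. For every vertex $v$ of $G$, with incident edges $e_1,e_2,e_3$, it has two gates. The first has inputs $x_{e_1},x_{e_2}$ and a new output $y_v$. The second has inputs $y_v,x_{e_3}$ and a new output $z_v$. We say that $v$ \emph{owns} the outputs and the private vertices of these two gates.

For every non-empty $F\subseteq E(G)$, there is exactly one stopping set $U_F$ with $\{e\mid x_e\in U_F\}=F$, and there are no other stopping sets. The set $U_F$ contains $z_v$ if $v$ is incident with an edge of $F$. Otherwise it contains no vertex owned by $v$. Hence, for a vertex cover $C$, the set $\{z_v\mid v\in C\}$ meets every stopping set. Conversely, let $S$ meet every stopping set. Replace each $x_e\in S$ by an end of $e$, and every other vertex of $S$ by its owner. As $S$ meets $U_{\{e\}}$ for every edge $e$, we obtain a vertex cover of size at most $|S|$. So $\gamma(H)$ is the vertex cover number of $G$. By Lemma~\ref{lem:stop}, it remains to show that $\pi_H$ is three-dimensional.

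Let $H_2$ be the graph on $V(H)$ in which two vertices are adjacent if they lie in a common hyperedge. We draw a gate by starting with the triangle $abc$. Outside it, along the side $ac$, we draw the two triangles $aa'a''$ and $a'a''c$, and we do the same along $bc$. The outer boundary is then $a,a'',c,b'',b$, and all three hyperedges of size three bound inner faces. The two gates of $v$ share only $y_v$. They can therefore be drawn in a disc with $x_{e_1},x_{e_2},x_{e_3}$ on its boundary, in either cyclic order. Replacing each vertex of $G$ and its three half-edges by such a disc gives a plane drawing of $H_2$ in which every hyperedge is an edge or bounds a triangular face.

Add edges to obtain a simple plane triangulation. This graph is 3-connected, and the triangular faces of $H_2$ remain faces. No hyperedge contains another, so a face incident with a hyperedge of size two is not a hyperedge. After removing this face, the inclusion order of the triangulation still contains $\pi_H$ as an induced suborder. By Theorem~\ref{thm:bt}, $\pi_H$ is three-dimensional.
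\end{proof}

Our results combine into the following classification.

\begin{theorem}\label{thm:dichotomy}
Let $d,h,w\in\{1,2,\dots\}\cup\{\infty\}$. On orders of dimension at most $d$, height at most $h$ and width at most $w$, the Jump Number Problem is solvable in polynomial time if
\[
w<\infty,\qquad\text{or}\qquad d=1,\qquad\text{or}\qquad h=1,\qquad\text{or}\qquad d=2\text{ and }h<\infty.
\]
In every other case it is \NP-complete.
\end{theorem}

\begin{proof}
Bounded width is covered by~\cite{CP}. The cases $d=1$ and $h=1$ are chains and antichains, and the last case is Theorem~\ref{thm:xp}. In every other case, $w=\infty$ and $d,h\ge2$, and moreover $h=\infty$ or $d\ge3$. Then Theorem~\ref{thm:main} or Theorem~\ref{thm:three} applies.
\end{proof}

\section{Further Research}

In dimension two, the jump number can be computed in polynomial time for fixed width and for fixed height. Theorem~\ref{thm:main} makes fixed-parameter tractability unlikely for the width, but we do not know the answer for the height. Our reduction stores numbers in long chains, so a hardness proof would need another encoding.

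Our reduction also produces a gap of only one jump. This leaves open how well the jump number of a two-dimensional order can be approximated. Finally, our gadgets use pairs of arcs that cross between neighboring lines. It would be interesting to know whether the problem remains hard on planar lattices, which form a subclass of the two-dimensional orders.

\begin{thebibliography}{99}
\small
\bibitem{AP} A.~Amarilli and C.~Paperman. Topological sorting with regular constraints. In \emph{ICALP 2018}. arXiv:1707.04310.
\bibitem{BRS} J.~Beisegel, F.~Ratajczak and R.~Scheffler. Computing Hamiltonian paths with partial order restrictions. arXiv:2404.16662, 2024.
\bibitem{BGNS} H.~L.~Bodlaender, C.~Groenland, J.~Nederlof and C.~Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. In \emph{FOCS 2021}. arXiv:2105.14882.
\bibitem{BM} H.~L.~Bodlaender and M.~Mallem. The parameterized complexity of scheduling with precedence delays: shuffle product and directed bandwidth. arXiv:2605.03727, 2026.
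\bibitem{BH} V.~Bouchitt\'e and M.~Habib. NP-completeness properties about linear extensions. \emph{Order} 4, 1987.
\bibitem{BT} G.~Brightwell and W.~T.~Trotter. The order dimension of convex polytopes. \emph{SIAM J. Discrete Math.} 6, 1993.
\bibitem{Cer} S.~Ceroi. A weighted version of the jump number problem on two-dimensional orders is NP-complete. \emph{Order} 20, 2003.
\bibitem{CC} G.~Chaty and M.~Chein. Ordered matchings and matchings without alternating cycles in bipartite graphs. \emph{Utilitas Math.} 16, 1979.
\bibitem{CP} C.~J.~Colbourn and W.~R.~Pulleyblank. Minimizing setups in ordered sets of fixed width. \emph{Order} 1, 1985.
\bibitem{DP} S.~Dittmer and I.~Pak. Counting linear extensions of restricted posets. arXiv:1802.06312, 2018.
\bibitem{DM} B.~Dushnik and E.~W.~Miller. Partially ordered sets. \emph{Amer. J. Math.} 63, 1941.
\bibitem{Gol} M.~C.~Golumbic. \emph{Algorithmic Graph Theory and Perfect Graphs}. Second edition, Elsevier, 2004.
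\bibitem{GY} L.~J.~Guibas and F.~F.~Yao. On translating a set of rectangles. In \emph{STOC 1980}.
\bibitem{Koz} L.~Kozma. Exact exponential algorithms for two poset problems. In \emph{SWAT 2020}. arXiv:1912.13117.
\bibitem{KT} L.~Kozma and J.~Tan. Faster polynomial-space algorithms for poset problems. arXiv:2611.23653, 2026.
\bibitem{McC} C.~McCartin. An improved algorithm for the jump number problem. \emph{Inform. Process. Lett.} 79, 2001.
\bibitem{Mit} J.~Mitas. Tackling the jump number of interval orders. \emph{Order} 8, 1991.
\bibitem{Mohar} B.~Mohar. Face covers and the genus problem for apex graphs. \emph{J. Combin. Theory Ser. B} 82, 2001.
\bibitem{Moh} R.~H.~M\"ohring. Computationally tractable classes of ordered sets. In I.~Rival, editor, \emph{Algorithms and Order}. Kluwer, 1989.
\bibitem{Mul} H.~M\"uller. Alternating cycle-free matchings. \emph{Order} 7, 1990.
\bibitem{Pul} W.~R.~Pulleyblank. On minimizing setups in precedence constrained scheduling. Technical report, Universit\"at Bonn, 1981.
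\bibitem{Riv} I.~Rival. Optimal linear extensions by interchanging chains. \emph{Proc. Amer. Math. Soc.} 89, 1983.
\bibitem{Sch} W.~Schnyder. Planar graphs and poset dimension. \emph{Order} 5, 1989.
\bibitem{ST} J.~A.~Soto and C.~Telha. Independent sets and hitting sets of bicolored rectangular families. arXiv:1411.2311, 2014.
\bibitem{SS} G.~Steiner and L.~K.~Stewart. A linear time algorithm to find the jump number of 2-dimensional bipartite partial orders. \emph{Order} 3, 1987.
\end{thebibliography}

\end{document}
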